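# Optimal regularity of the arithmetic volume along arbitrary base conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikoma proved that the arithmetic volume is differentiable in the vanishing order imposed along a prime Cartier divisor $Y$, provided that this order is positive and the pair is $Y$-big. We allow finitely many arbitrary real valuations and assume only bigness. The volume is jointly $C^1$ in the divisor and the vanishing orders, up to the boundary where some orders are zero. In the interior it is $C^{1,1}$ in the vanishing orders and in integrable directions. We compute the derivative, determine exactly where two-sided differentiability fails, and show that the regularity is optimal. The interior results extend to quasi-projective varieties.

## 1. Introduction

### 1.1. Setting

Let $X$ be a normal, projective, geometrically integral variety of dimension $d\ge1$ over a number field $K$, and put $n=d+1$. A *modification* is a projective birational morphism $X'\to X$ with $X'$ normal. Let $\mathcal D$ be the space of adelic $\mathbb R$-Cartier divisors $\bar D=(D,(g_v))$, with continuous Green functions, on all modifications. A divisor is identified with its pull-backs. It is *integrable* if it is a difference of nef divisors.

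The principal divisor $\widehat{(f)}$ has Green functions $-\log|f|$. For a finite set $\Sigma$ of places, $\mathbf 1_\Sigma$ is the zero divisor with Green function $1$ at the places in $\Sigma$ and $0$ elsewhere. All archimedean places together count as one place $\infty$.

Fix nontrivial valuations $\nu_1,\dots,\nu_k:K(X)^\times\to\mathbb R$, trivial on $K$, no two of which are proportional. We define $\nu_j(D)$ using a local equation of $D$ at the centre of $\nu_j$.

A *pair* is an element $x=(\bar D;t)\in\mathcal D\times\mathbb R^k$. We identify $\bar D$ with $(\bar D;0)$, write $e_j$ for the basis vectors of $0\times\mathbb R^k$, and put $\ell_j(x)=\nu_j(D)-t_j$. We write:

- $x\ge0$ if $\bar D$ is effective and $\ell_j(x)\ge0$ for all $j$;
- $x\ge_i0$ if moreover $\ell_i(x)=0$;
- $x\succeq0$ or $x\succeq_i0$ if the corresponding relation holds after adding a real combination of principal divisors.

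The small sections and the volume of a pair are
$$\Gamma(x)=\{f\in K(X)^\times: x+\widehat{(f)}\ge0\}\cup\{0\},\qquad V(x)=\limsup_{m\to\infty}\frac{\log\#\Gamma(mx)}{m^n/n!}.$$
The pair is *big* if $V(x)>0$. Negative entries of $t$ impose no condition. The pairs $(\bar D;\sum t_jY_j)$ of [I1] are the case $\nu_j=\operatorname{ord}_{Y_j}$.

Suppose that $\bar D$ is defined on $X$ and that $\nu_i$ is a multiple of $\operatorname{ord}_Y$ for a prime divisor $Y\subset X$. As in [I1], $x$ is *$Y$-big* if $\bar A+\delta\mathbf 1_\infty\le_i x$ for some $\delta>0$ and some w-ample $\bar A$ on $X$. Here *w-ample* means a positive combination of adelic Cartier divisors $\bar A_l$ such that $A_l$ is ample and $H^0(mA_l)$ is spanned by strictly small sections for $m\gg0$.

### 1.2. Previous results

Chen [C2] proved differentiability of the arithmetic volume without base conditions. Ikoma [I2] extended this to big pairs with *fixed* base conditions given by discrete valuations. Without base conditions, Biswas [Bi] treated quasi-projective varieties, and Sédillot [S] treated the $\chi$-volume over adelic curves.

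For *varying* base conditions, the best results I know are those of Ikoma [I1]. They concern a prime Cartier divisor $Y$.

- If $(\bar D;E)$ is $Y$-big and $\operatorname{ord}_YE>0$, then $r\mapsto V(\bar D;E+rY)$ is differentiable at $0$. The derivative is $-n$ times a restricted positive intersection number, which is locally Lipschitz in this region [I1, Theorem A and its proof].
- Ikoma raises the problem of continuity of this number at the boundary $\operatorname{ord}_YE=0$. He solves it, and computes the one-sided derivative, when $E=0$ and $\bar D$ is nef and $Y$-big [I1, Theorem B, Corollary D].

The geometric volume is $C^1$ on the big cone [BFJ, LM], and Cao and Tosatti [CT] showed that it is $C^{1,1}$. For geometric volumes with vanishing along a real valuation, see [BKMS].

### 1.3. New results

For a big pair $x$, the positive intersection product $\langle x^d\rangle$ is a linear form on $\mathcal D$ (Proposition 3.5). Define its *mass at $\nu_i$* by
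$$\langle x^d\rangle|_{\nu_i}:=\inf\{\langle x^d\rangle\cdot\bar E:\ \bar E\in\mathcal D,\ \bar E\ge0,\ \nu_i(E)=1\}.$$
Let $W=W'\times\mathbb R^k$, where $W'\subset\mathcal D$ is any finite-dimensional subspace. The big pairs in $W$ form an open convex cone $\mathcal B$.

**Theorem A.**

1. The function $x\mapsto\langle x^d\rangle|_{\nu_i}$ is continuous on $\mathcal B\cap\{t_i\ge0\}$ and locally Lipschitz on $\mathcal B\cap\{t_i>0\}$.
2. The volume is $C^1$ on $\mathcal B\cap\{t_1,\dots,t_k\ge0\}$, including the faces $t_i=0$, and
$$dV_x(\bar G;u)=n\Big(\langle x^d\rangle\cdot\bar G-\sum_i u_i\,\langle x^d\rangle|_{\nu_i}\Big).$$
3. For any $\bar D$ and any integrable $\bar G_1,\dots,\bar G_r$, the function $(s,t)\mapsto V(\bar D+\sum s_a\bar G_a;t)$ is locally $C^{1,1}$ where it is positive and all $t_i>0$.
4. Let $x=(\bar D;t)\in\mathcal B$, with $\bar D$ defined on $X$ and all $t_j\ge0$. Then $V:W\to\mathbb R$ fails to be differentiable at $x$ if and only if there is an $i$ such that $t_i=0$, $\nu_i$ is a multiple of $\operatorname{ord}_Y$ for a prime divisor $Y\subset X$, and $x$ is $Y$-big.

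**Theorem B.** Let $\nu_i=\operatorname{ord}_Y$ for a prime divisor $Y$ on a modification, and let $x$ be big with $t_i\ge0$. Then
$$\langle x^d\rangle|_{\nu_i}=\sup\{(\bar M|_Y)^d:\ \bar M\in\mathcal D\text{ nef},\ \bar M\preceq_i x\},\tag{1}$$
where $\sup\emptyset=0$. Normalize $x$ by a real multiple of a principal divisor so that $\ell_i(x)=0$. Then also
$$\langle x^d\rangle|_{\nu_i}=\lim_{m\to\infty}\frac{\log\#\{f|_Y:f\in\Gamma(mx)\}}{m^d/d!}.\tag{2}$$
If $\bar D$ and $Y$ are on $X$, this number is positive exactly when $x$ is $Y$-big. In that case it equals Ikoma's restricted positive intersection number.

**Theorem C.** Let $\bar D$ and the elements of $W'$ be adelic divisors on a dense open subset of $X$, in the sense of Yuan–Zhang [YZ]. Then Theorem A(1)–(3) and formula (1) remain true on the region where all $t_j>0$.

These results contain Theorems A and B of [I1]. They remove the hypothesis of $Y$-bigness and solve the boundary continuity problem for all big pairs. The valuations need not be divisorial, discrete or Abhyankar. Formula (2) counts actual restrictions of small sections, without the convex-lattice hulls used in [M2, I1, I3]. For adelic line bundles without base conditions, the vanishing of restricted volumes was studied in [I3]. Section 8 shows that Theorem A is sharp.

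The main idea is to study the one-sided derivative in $t_i$ directly. It is homogeneous, it is monotone for $\preceq_i$, and it is Lipschitz in nef directions. Independence of the valuations turns these three properties into regularity in all directions.

## 2. Known facts

Intersection numbers are taken over $\mathbb Z$. A *model divisor* is one induced by an arithmetic $\mathbb R$-Cartier divisor on a normal projective $O_K$-model. Let $\mathcal N\subset\mathcal D$ be the set of divisors induced by nef arithmetic $\mathbb Q$-Cartier divisors. We use the following facts, also on varieties other than $X$.

**(F1)** [M1] The arithmetic volume $\widehat{\rm vol}$ of an adelic divisor is a limit, and it is continuous on finite-dimensional spaces. For nef $\bar M$ one has $\widehat{\rm vol}(\bar M)=\bar M^n$.

For nef $\bar N_1,\dots,\bar N_d$, the linear form $\bar G\mapsto\bar N_1\cdots\bar N_d\cdot\bar G$ vanishes on principal divisors and is nonnegative on nef and on effective divisors. It is positive on $\mathbf 1_\infty$ if the $N_j$ are ample. In particular, intersection numbers of nef divisors are monotone for $\preceq$.

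**(F2)** ([Y1, Y2]; see [I2] for adelic $\mathbb R$-divisors.) For nef $\bar M,\bar N$,
$$\widehat{\rm vol}(\bar M-\bar N)\ge\bar M^n-n\bar M^d\bar N,\qquad ((\bar M+\bar N)^n)^{1/n}\ge(\bar M^n)^{1/n}+(\bar N^n)^{1/n}.$$

**(F3)** [M1, Theorem 4.1.3, Proposition 4.4.2] For $\bar G\in\mathcal D$ there is a finite set $\Sigma$ such that, for every $\varepsilon>0$, some integrable model divisor $\bar G_\varepsilon$ satisfies $\bar G\le\bar G_\varepsilon\le\bar G+\varepsilon\mathbf 1_\Sigma$. If $\bar G$ is nef, the model can be chosen nef.

We also use that an $\mathbb R$-Cartier divisor on a normal model, localized at a finite place, is effective as a Weil divisor if and only if its Green function is nonnegative.

**(F4)** [CLT] Let $\bar M\in\mathcal N$ be defined on $X'$. There are positive measures $\mu_v$ such that every $\bar G=(G,(g_v))$ on $X'$ satisfies
$$\bar M^d\bar G=\sum_{Y\subset X'}\operatorname{ord}_Y(G)\,(\bar M|_Y)^d+\sum_v\int g_v\,d\mu_v .$$

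**(F5)** [GS] Let $\Lambda$ be a lattice of rank $r$ and $C\subset\Lambda_{\mathbb R}$ a symmetric convex body. With an absolute implied constant,
$$\log\#(\Lambda\cap C)=\int_0^\infty\operatorname{rank}\langle\Lambda\cap e^{-s}C\rangle\,ds+O(r\log(r+1)).$$

**(F6)** [KK] Let $R$ be a graded linear series on a geometrically integral projective variety of dimension $e$. Put
$$\operatorname{vol}(R)=\limsup_m\frac{\dim R_m}{m^e/e!},\qquad \operatorname{vol}_p(R)=\lim_q\frac{\dim (R_p)^q}{(pq)^e/e!},$$
where $(R_p)^q$ is the span of the $q$-fold products. Then $\operatorname{vol}_{j!}(R)\to\operatorname{vol}(R)$ as $j\to\infty$.

Put $\Gamma^+(x)=\Gamma(x+(\log2)\mathbf 1_\infty)$. This set contains all sums and differences of two elements of $\Gamma(x)$. The sets $\Gamma(mx)$ and $\Gamma^+(mx)$ are the balls of radius $1$ and $2$ in a normed lattice of rank $O(m^d)$. So (F5) gives
$$\log\#\Gamma^+(mx)=\log\#\Gamma(mx)+o(m^n).\tag{3}$$
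For the same reason, using strictly small sections as in [I1] gives the same volume.

## 3. Approximation by nef divisors

**Lemma 3.1.** Let $\bar M,\bar N\in\mathcal D$, with $M$ and $N$ both $\mathbb Q$-Cartier. They have a least upper bound $\bar P=\bar M\vee\bar N$ in $\mathcal D$. Its Green functions are the pointwise maxima, $P$ is $\mathbb Q$-Cartier, and $\nu(P)=\max(\nu(M),\nu(N))$ for every real valuation $\nu$ trivial on $K$. If $\bar M,\bar N\in\mathcal N$, then $\bar P\in\mathcal N$.

*Proof.* Clear denominators. Choose Cartier models $\mathscr M,\mathscr N$ on a common model that induce the Green functions at almost all finite places. If $\bar M,\bar N\in\mathcal N$, use their given models.

On the normalized blow-up of the fractional ideal $\mathcal O(\mathscr M)+\mathcal O(\mathscr N)$, this ideal becomes invertible, say $\mathcal O(\mathscr P)$. Locally $\mathscr P$ equals $\mathscr M$ or $\mathscr N$. Thus $\mathscr P-\mathscr M$ and $\mathscr P-\mathscr N$ are effective with disjoint supports. It follows that the maxima of the Green functions form an adelic Green function for $P$, and that the formula for $\nu(P)$ holds.

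Suppose $\bar M,\bar N\in\mathcal N$. A maximum of plurisubharmonic functions is plurisubharmonic. No integral curve on the model lies in both supports, so the degree of $\bar P$ on it is at least that of $\bar M$ or that of $\bar N$. Hence $\bar P$ is nef. ∎

Put $\bar M\wedge\bar N=-((-\bar M)\vee(-\bar N))$. For a finite set $T\subset K(X)$ with a nonzero element, put
$$\bar M_T=\bigvee_{f\in T\setminus\{0\}}\big(-\widehat{(f)}\big)\in\mathcal N .$$
Then $T\subset\Gamma(x)$ if and only if $\bar M_T\le x$. Also $\bar M_T\succeq_i0$, as one sees by adding $\widehat{(f)}$ for an $f\in T$ minimizing $\nu_i$. By Lemma 3.1, the set $\mathcal N(x)=\{\bar M\in\mathcal N:\bar M\le x\}$ is directed.

The approximation theorem for inequivalent absolute values gives functions $f_j$ with $\nu_j(f_j)<0$ and $\nu_l(f_j)>0$ for $l\ne j$. Rescaling $\bar M_{\{1,f_j\}}$ gives divisors
$$\bar E_j\ge0\quad\text{with}\quad\nu_l(E_j)=\delta_{lj}.$$

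**Lemma 3.2.** Let $z=(\bar G;u)$ be a pair with $u_i\ge0$. There is $\bar A\in\mathcal N$ with $z+\bar A\succeq_i0$. If $u=0$, one can take $\bar A$ on the same modification as $\bar G$.

*Proof.* Put $u_j^+=\max(u_j,0)$. Then $z\ge_i\bar G-\sum u_j^+\bar E_j$, so we may assume $u=0$.

The divisor $G$ is a real combination of very ample Cartier divisors. Each of these underlies $\bar M_T$, where $T$ is a basis of its sections. The remaining difference of Green functions is bounded and vanishes at almost all places. It is therefore bounded below by a real combination of fibres and $\mathbf 1_\infty$.

Hence $\bar G\ge_i\sum c_l\bar A_l$ with $c_l\in\mathbb R$, $\bar A_l\in\mathcal N$ and $\bar A_l\succeq_i0$. Take $\bar A=q\sum\bar A_l$ for an integer $q\ge\max|c_l|$. ∎

The next lemma uses the filtration method of Chen and Boucksom–Chen [C1, BC]. We will apply it both on $X$ and on $Y$.

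**Lemma 3.3.** Let $Z$ be a normal integral projective $K$-variety of dimension $e\ge0$, and $\bar H$ an adelic divisor on $Z$. Let $0\in S_m\subset\Gamma(m\bar H)$ satisfy $S_mS_l\subset S_{m+l}$. Put $\bar M_p=\frac1p\bar M_{S_p}$ whenever $S_p\ne\{0\}$. Then
$$\limsup_m\frac{\log\#S_m}{m^{e+1}/(e+1)!}\le\sup_p\bar M_p^{\,e+1}.$$

*Proof.* We may assume that some $S_p\neq\{0\}$. The variety $Z$ is geometrically integral over $L=H^0(Z,\mathcal O_Z)$.

Let $\Lambda_m$ be the group generated by $S_m$, and let $C_m\subset\Lambda_m\otimes\mathbb R$ be the convex hull of $\pm S_m$. For $s\ge0$ put $T^s_m=\Lambda_m\cap e^{-sm}C_m$, and let $R_m^s$ be its $L$-span. Since $T_m^sT_l^s\subset T^s_{m+l}$, each $R^s$ is a graded linear series. The triangle inequalities give
$$T_m^s\subset\Gamma(m(\bar M_m-s\mathbf 1_\infty))\subset\Gamma(m(\bar H-s\mathbf 1_\infty)).\tag{4}$$
If $T^s_m\ne\{0\}$, then $\bar A^e\cdot(\bar H-s\mathbf 1_\infty)\ge0$ for a fixed nef $\bar A$ with $A$ ample. This forces $s\le s_0$, with $s_0$ independent of $m$. By (F5),
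$$\log\#S_m\le m[L:\mathbb Q]\int_0^{s_0}\dim_LR_m^s\,ds+o(m^{e+1}).$$
By the reverse Fatou lemma, the limsup in the statement is at most
$$(e+1)[L:\mathbb Q]\int_0^{s_0}\operatorname{vol}(R^s)\,ds.$$

The space $(R_p^s)^q$ is spanned over $\mathbb Q$ by products $\omega f_1\cdots f_q$, where $f_a\in T_p^s$ and $\omega$ lies in a fixed $\mathbb Z$-basis of $O_L$. By (4), these products lie in $\Gamma(pq\bar M_p-(spq-c)\mathbf 1_\infty)$, with $c$ depending only on the basis. Let $q\to\infty$. Then (F1), (F5) and Fatou's lemma give
$$\bar M_p^{\,e+1}=\widehat{\rm vol}(\bar M_p)\ge(e+1)[L:\mathbb Q]\int_0^{s_0}\operatorname{vol}_p(R^s)\,ds .$$
Take $p=j!\to\infty$, and conclude by (F6) and Fatou's lemma. ∎

**Proposition 3.4.** The limsup defining $V(x)$ is a limit, and
$$V(x)=\sup_{\bar M\in\mathcal N(x)}\bar M^n=\sup\{\bar M^n:\bar M\text{ nef},\ \bar M\preceq x\}.$$
The function $V$ is homogeneous of degree $n$ and monotone for $\preceq$. The cone $\mathcal B$ is open and convex, and $V^{1/n}$ is concave on it.

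*Proof.* Adding real principal divisors preserves nefness and self-intersection. So the last supremum may be taken over $\bar M\le x$. For such $\bar M$ we have $\Gamma(m\bar M)\subset\Gamma(mx)$. By (F1), the liminf is at least the last supremum. By Lemma 3.3 with $S_m=\Gamma(mx)$, the limsup is at most the first supremum.

Homogeneity and monotonicity follow from the formula. Convexity and concavity follow from it and (F2).

Finally, let $\bar M\le x$ be nef and big, and let $z=(\bar G;u)$. Then $x+\varepsilon z\ge\bar M+\varepsilon(\bar G-\sum u_j^+\bar E_j)$, which is big for small $\varepsilon>0$ by (F1). So the convex set $\mathcal B$ is open. ∎

The next proof is the argument of [BFJ, C2, I2], included because our valuations are more general.

**Proposition 3.5.** Let $x=(\bar D;t)$ be big and $\bar G\in\mathcal D$. The limit
$$\langle x^d\rangle\cdot\bar G:=\lim_{\bar M\in\mathcal N(x)}\bar M^d\bar G$$
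exists, and $\frac{d}{dh}V(x+h\bar G)|_{h=0}=n\langle x^d\rangle\cdot\bar G$. This number is continuous in $x\in\mathcal B$.

*Proof.* By Lemma 3.2 there is a nef $\bar H\succeq\bar D$. For nef $\bar G$, the net $\bar M^d\bar G$ is increasing and bounded by $\bar H^d\bar G$. So the limit exists when $\bar G=\bar A-\bar B$ with $\bar A,\bar B$ nef.

For such $\bar G$ and $0\le h\le1$, (F2) gives
$$V(x+h\bar G)\ge(\bar M+h\bar A)^n-nh(\bar M+h\bar A)^d\bar B\ge\bar M^n+nh\bar M^d\bar G-nh^2(\bar H+\bar A)^d\bar B .$$
Pass to the limit in $\bar M$, and do the same for $-\bar G$. For both signs of $h$ we obtain
$$V(x+h\bar G)\ge V(x)+nh\langle x^d\rangle\cdot\bar G-O(h^2).$$
Since $V^{1/n}$ is concave, the right derivative is at most the left derivative. So both equal $n\langle x^d\rangle\cdot\bar G$.

A general $\bar G$ lies between the integrable divisors $\bar G_\varepsilon-\varepsilon\mathbf 1_\Sigma$ and $\bar G_\varepsilon$ of (F3). Both assertions follow by monotonicity as $\varepsilon\to0$. Finally, a partial derivative of a concave function that exists everywhere is continuous. ∎

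## 4. Regularity in the base conditions

For big $x$, define
$$\rho_i(x)=\frac1n\lim_{h\downarrow0}\frac{V(x)-V(x+he_i)}h .$$
With $\phi=V^{1/n}$, concavity gives
$$\rho_i(x)=\phi(x)^d\inf_{h>0\text{ small}}\frac{\phi(x)-\phi(x+he_i)}h.$$
So $\rho_i$ is nonnegative, upper semicontinuous and locally bounded on $\mathcal B$. It is homogeneous of degree $d$, and it is unchanged by adding real principal divisors.

**Lemma 4.1.** If $x$ is big and $x\preceq_iy$, then $\rho_i(x)\le\rho_i(y)$.

*Proof.* We may assume $x\le_iy$. Then $\Gamma(mx)\subset\Gamma(my)$ and $\ell_i(x)=\ell_i(y)$. Fix $h>0$. For both $x$ and $y$, adding $he_i$ amounts to intersecting the sections of level $m$ with the same additive group
$$J=\{f\in K(X):\nu_i(f)\ge m(h-\ell_i(x))\}.$$
Let $\pi:K(X)\to K(X)/J$ be the quotient map. Taking differences within each fibre of $\pi$ gives
$$\#\Gamma(mx)\le\#\pi(\Gamma(mx))\cdot\#\Gamma^+(m(x+he_i)).$$
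Adding sections to a fixed representative of each class gives
$$\#\pi(\Gamma(my))\cdot\#\Gamma(m(y+he_i))\le\#\Gamma^+(my).$$
(Such counts appear in [Y2, I1].) Since $\pi(\Gamma(mx))\subset\pi(\Gamma(my))$, equation (3) and Proposition 3.4 yield
$$V(x)-V(x+he_i)\le V(y)-V(y+he_i).$$
Divide by $nh$ and let $h\downarrow0$. ∎

Every point of an open convex cone is the sum of a basis contained in that cone. We combine this with the following observation.

**Lemma 4.2.** Let $\psi:\mathcal B\to\mathbb R$ be locally bounded and homogeneous of degree $d$. Let $x_0=z_1+\dots+z_r\in\mathcal B$, where $(z_a)$ is a basis of $W$. Suppose that $\psi(x+sz_a)\ge\psi(x)-Cs$ for all $a$, all $x$ near $x_0$ and all small $s\ge0$. Then $\psi$ is Lipschitz near $x_0$.

*Proof.* Let $x,x'$ be near $x_0$, with coordinates differing by at most $\delta$. The coordinates of $x'-(1-2\delta)x$ lie in $[0,5\delta]$. Hence $\psi(x')\ge(1-2\delta)^d\psi(x)-5rC\delta$. Now exchange $x$ and $x'$. ∎

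**Lemma 4.3.** Let $\bar A$ be nef. Then $\Phi(x)=\langle x^d\rangle\cdot\bar A$ is locally Lipschitz on $\mathcal B$. Moreover, locally uniformly in $x\in\mathcal B$,
$$\rho_i(x+s\bar A)=\rho_i(x)+O(|s|).$$

*Proof.* Enlarge $W$ so that it contains $\bar A$. The function $\Phi(x)=\sup_{\bar M\in\mathcal N(x)}\bar M^d\bar A$ is monotone for $\le$. By Proposition 3.5 it is homogeneous of degree $d$ and invariant under real principal divisors. Every big pair is $\succeq0$. So Lemma 4.2 applies with $C=0$ and a basis of big pairs.

The quantity
$$[V(x+s\bar A)-V(x+s\bar A+he_i)]-[V(x)-V(x+he_i)]$$
equals
$$n\int_0^s\big(\Phi(x+\sigma\bar A)-\Phi(x+\sigma\bar A+he_i)\big)\,d\sigma=O(|s|h).$$
Divide by $nh$ and let $h\downarrow0$. ∎

**Proposition 4.4.** The function $\rho_i$ is locally Lipschitz on $\mathcal B\cap\{t_i>0\}$ and continuous on $\mathcal B\cap\{t_i\ge0\}$.

*Proof.* Fix $x_0\in\mathcal B$. Let $z\in W$ satisfy $t_i(z)\ge0$, and take $\bar A$ from Lemma 3.2. Then $x+sz\succeq_ix-s\bar A$ for $s\ge0$. For $x$ near $x_0$ and small $s\geq 0$, Lemmas 4.1 and 4.3 give
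$$\rho_i(x+sz)\ge\rho_i(x-s\bar A)\ge\rho_i(x)-Cs.\tag{5}$$

If $t_i(x_0)>0$, apply Lemma 4.2 with a basis in the half-space $\{t_i>0\}$.

If $t_i(x_0)=0$, apply (5) to $z=e_i$ and to $z=\pm w$, where $w$ runs over a basis of $\{t_i=0\}$. This gives $\rho_i(x)\ge\rho_i(x_0)-C'\|x-x_0\|$ for nearby $x$ with $t_i(x)\ge0$. Together with upper semicontinuity, this proves continuity at $x_0$. ∎

## 5. The value of the derivative

**Proposition 5.1.** If $x=(\bar D;t)$ is big and $t_i\ge0$, then $\rho_i(x)=\langle x^d\rangle|_{\nu_i}$.

*Proof.* Write $\mu=\langle x^d\rangle|_{\nu_i}$. If $\bar E\ge0$ and $\nu_i(E)=1$, then $x-h\bar E\le x+he_i$ for $h>0$. Proposition 3.5 gives $\rho_i(x)\le\langle x^d\rangle\cdot\bar E$. Hence $\rho_i(x)\le\mu$.

Conversely, take small numbers $0<h<h'$ and a big $\bar M\in\mathcal N(x+h'e_i)$. The divisor $\bar G=\bar D-\bar M$ is effective, and $\nu_i(G)\ge t_i+h'>h$.

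On a smooth modification, decrease the coefficients of $G$ slightly to get a $\mathbb Q$-divisor $G'$ with $\nu_i(G')>h$. Take the minimum of any adelic Green function for $G'$ and that of $\bar G$. This gives $\bar G'\le\bar G$. Let $\bar E'$ be a multiple of $\bar E_i$ such that $E'$ is $\mathbb Q$-Cartier and $\nu_i(E')>h$. Put
$$\bar E''=(\bar G'\vee0)\wedge\bar E',\qquad\bar E=\bar E''/\nu_i(E'').$$
Then $0\le h\bar E\le\bar G$ and $\nu_j(E)=\delta_{ij}$. It follows that $\bar M\le x-h\bar E$. By concavity and Proposition 3.5,
$$(\bar M^n)^{1/n}\le\phi(x-h\bar E)\le\phi(x)-h\,\phi(x)^{-d}\langle x^d\rangle\cdot\bar E\le\phi(x)-h\,\phi(x)^{-d}\mu .$$
Take the supremum over $\bar M$ and let $h'\downarrow h$. This gives $\phi(x+he_i)\le\phi(x)-h\,\phi(x)^{-d}\mu$. Hence $\rho_i(x)\ge\mu$. ∎

**Proof of Theorem A(1)–(3).** Part (1) follows from Propositions 4.4 and 5.1. Together with Proposition 3.5, it shows that all right partial derivatives of $V$ are continuous on $\mathcal B\cap\{t\ge0\}$ and have the stated values. Since $V$ is locally Lipschitz, integration along coordinate segments gives (2). Part (3) follows from (1), (2) and Lemma 4.3. ∎

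**Proposition 5.2.** Let $x=(\bar D;t)$ be big, with $\bar D$ defined on $X$, all $t_j\ge0$, and $t_i=0$. If the centre $Z$ of $\nu_i$ on $X$ has codimension at least $2$, then $\rho_i(x)=0$.

*Proof.* Lemma 3.2 gives $\bar A\in\mathcal N$ on $X$ with $x\le_i\bar D\preceq_i\bar A$. Since $\bar A$ is the largest element of $\mathcal N(\bar A)$, we have $\langle\bar A^d\rangle=\bar A^d$.

Let $E$ be the exceptional Cartier divisor of the normalized blow-up of $Z$, rescaled so that $\nu_i(E)=1$. Give it nonnegative Green functions $g_v$. Each component $Y$ of $E$ has image of dimension at most $d-2$ in $X$. So $(\bar A|_Y)^d=0$ by the projection formula. By Lemma 4.1, Proposition 5.1 and (F4),
$$\rho_i(x)\le\rho_i(\bar A)\le\bar A^d\bar E=\sum_v\int g_v\,d\mu_v .$$
Replace $g_v$ by $\max(g_v-T,0)$ at a large finite set of places, with $T$ large. This makes the right side arbitrarily small. ∎

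## 6. Divisorial valuations

We now prove Theorem B. Let $\nu_i=\operatorname{ord}_Y$, and let $x=(\bar D;t)$ be big with $t_i\ge0$. Denote the supremum in (1) by $P(x)$.

We need a Schwarz lemma at all places. A related archimedean estimate for envelopes appears in [I1, §2.2].

**Lemma 6.1.** Let $X'$ be a smooth modification on which $Y$ is a smooth prime divisor. Let $\bar G$ and $\bar Y$ be adelic divisors on $X'$, the second with underlying divisor $Y$. Let $\Sigma\ni\infty$ be a finite set of places. Assume that outside $\Sigma$ both divisors come from a common normal model, on which the model of $\bar Y$ has no vertical components.

Then for each $\varepsilon>0$ there is $C>0$ with the following property. If $m\ge1$, $j\in\mathbb R_{\ge0}$, $m\bar G+\widehat{(f)}\ge0$ and $\operatorname{ord}_Y(mG+(f))\ge j$, then
$$m\bar G+\widehat{(f)}\ge j\bar Y-(m\varepsilon+jC)\mathbf 1_\Sigma .$$

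*Proof.* The divisor $mG+(f)-jY$ is effective. Outside $\Sigma$ its model is also effective, because subtracting the model of $jY$ changes no vertical multiplicity.

Let $v\in\Sigma$ be finite. By (F3), approximate the Green functions of $\bar G$ and $\bar Y$ from above, within $\varepsilon$, by models $\mathscr G$ and $\mathscr Y$. Then $m\mathscr G+(f)$ is effective over $v$. Choose $c$ so that $c$ times the fibre $\mathscr X_v$ dominates the vertical part of $\mathscr Y$ over $v$. Then $m\mathscr G+(f)-j\mathscr Y+jc\mathscr X_v$ is effective, which gives the inequality at $v$.

At infinity, cover $Y(\mathbb C)$ by the interiors of finitely many closed unit coordinate polydiscs $\Delta$ in which $Y=\{\zeta_1=0\}$. Write $g_{G}=\varphi-\log|\gamma|$, where $\gamma$ is a local equation of $G$ with real exponents. Choose the polydiscs so small that $\varphi$ varies by at most $\varepsilon$ on each. The function
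$$u=\log|f|+m\log|\gamma|-j\log|\zeta_1|$$
is plurisubharmonic, and $u\le m\varphi$ where $|\zeta_1|=1$. By the maximum principle, $u\le m\varphi+m\varepsilon$ on $\Delta$. Therefore
$$mg_G-\log|f|=m\varphi-u-j\log|\zeta_1|\ge jg_Y-m\varepsilon-jC,$$
where $C$ bounds $g_Y+\log|\zeta_1|$. Outside the polydiscs $g_Y$ is bounded, so the inequality holds there after increasing $C$. ∎

### Step 1. The inequality $P(x)\le\rho_i(x)$

Let $\bar N$ be nef with $\bar N\preceq_ix$. After changing $\bar N$ by a real principal divisor, we may assume $\bar N\le_ix$.

Suppose first that $\bar N\in\mathcal N$. Every $\bar M\in\mathcal N(x)$ with $\bar M\ge\bar N$ satisfies $\nu_i(M)=\nu_i(N)$. So $(\bar M-\bar N)|_Y$ is effective. For $\bar E\ge0$ with $\nu_i(E)=1$, (F4) and (F1) give
$$\bar M^d\bar E\ge(\bar M|_Y)^d\ge(\bar N|_Y)^d .$$
By Proposition 5.1, $\rho_i(x)\ge(\bar N|_Y)^d$.

Next let $\bar N$ come from a nef model with real coefficients. Write its model as $\sum a_l\mathscr A_l$ with very ample Cartier divisors $\mathscr A_l$, and give these nef metrics. Choose $\varepsilon_l\downarrow0$ with $a_l+\varepsilon_l\in\mathbb Q$. Apply the first case after adding $\sum\varepsilon_l\bar A_l$ to both $\bar N$ and $x$. Upper semicontinuity of $\rho_i$ gives the same inequality.

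In general, take nef models $\bar N_\varepsilon$ as in (F3). Then $\bar N_\varepsilon\le_ix+\varepsilon\mathbf 1_\Sigma$, so
$$(\bar N|_Y)^d\le(\bar N_\varepsilon|_Y)^d\le\rho_i(x+\varepsilon\mathbf 1_\Sigma).$$
Let $\varepsilon\to0$.

### Step 2. Restricted sections are bounded by $P(x)$

Normalize $\ell_i(x)=0$. Pass to a smooth modification $X'$ carrying $\bar D$ on which $Y$ is smooth, and choose an adelic structure $\bar Y$.

Choose $\varpi\in K(X)$ with $\operatorname{ord}_Y\varpi=1$. Choose $\bar B\ge0$ on $X'$ with $\operatorname{ord}_YB=0$ and $\bar B\ge\widehat{(\varpi)}-\bar Y$. One can take for $B$ the positive part of $(\varpi)-Y$. Fix $\Sigma$ so that Lemma 6.1 applies to all linear combinations of $\bar D$, $\bar B$ and $\mathbf 1_\Sigma$.

Every $f\in\Gamma(mx)$ has $\nu_i(f)\ge0$. So we can put
$$S_m=\{f|_Y:f\in\Gamma(mx)\}\subset K(Y),\qquad a_m=\frac{\log\#S_m}{m^d/d!}.$$
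Lemma 6.1, with $\varepsilon=1$ and $j=mt_i$, shows that $S_m\subset\Gamma(m\bar H)$ for
$$\bar H=(\bar D-t_i\bar Y+(1+t_iC)\mathbf 1_\Sigma)|_Y.$$
If $S_p\ne\{0\}$, then $\bar M=\frac1p\bar M_{\Gamma(px)}$ satisfies $\nu_i(M)=0$, and hence $\bar M\le_ix$. Comparing Green functions gives $\bar M|_Y=\frac1p\bar M_{S_p}$. By Lemma 3.3 on $Y$,
$$\limsup a_m\le P(x).$$

### Step 3. The inequality $\rho_i(x)\le\liminf a_m$

Put $z=\bar B+3\cdot\mathbf 1_\Sigma-\sum_{l\ne i}e_l$. Then $t_i(z)=\ell_i(z)=0$, and $\ell_l(z)\ge1$ for $l\ne i$.

Fix a small $\delta>0$ and put $x'=x-\delta z$. Let $C$ be the constant of Lemma 6.1 for $\bar G=\bar D-\delta\bar B-2\delta\mathbf 1_\Sigma$ and $\varepsilon=\delta$. Take $h>0$ and $m$ such that
$$h\cdot\max\big(1,\,C,\,\max_l|\nu_l(\varpi)|\big)\le\delta,\qquad m\delta\ge\log2 .$$

*Claim.* If $f\in\Gamma^+(mx')$ and $\nu_i(f)\ge j$ for an integer $0\le j<mh$, then $f\varpi^{-j}\in\Gamma(mx)$.

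We may assume $f\neq0$. Then $m\bar G+\widehat{(f)}\ge0$, and $\operatorname{ord}_Y(mG+(f))=mt_i+\nu_i(f)\ge j$. Lemma 6.1 gives
$$m\bar D+\widehat{(f\varpi^{-j})}\ge m\delta\bar B-j\big(\widehat{(\varpi)}-\bar Y\big)+(m\delta-jC)\mathbf 1_\Sigma\ge0 .$$
For $l\ne i$ we have $m\ell_l(x)+\nu_l(f\varpi^{-j})\ge m\delta-j|\nu_l(\varpi)|\ge0$. Also $\nu_i(f\varpi^{-j})\ge0$. This proves the claim.

Let $J_j=\{f:\nu_i(f)\ge j\}$, so that $\Gamma(mx')\subset J_0$. Suppose $f,f_0\in\Gamma(mx')$ are congruent modulo $J_j$, with $0\le j<mh$. Given $f_0$, the class of $f$ modulo $J_{j+1}$ is determined by $((f-f_0)\varpi^{-j})|_Y$. This element lies in $S_m$ by the claim. Therefore
$$\#\Gamma(mx')\le(\#S_m)^{\lceil mh\rceil}\cdot\#\Gamma^+(m(x'+he_i)).$$
By (3) and Proposition 3.4,
$$V(x')-V(x'+he_i)\le nh\liminf a_m.$$
Letting $h\downarrow0$ gives $\rho_i(x-\delta z)\le\liminf a_m$. Now let $\delta\downarrow0$ and use Proposition 4.4.

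Steps 1–3 give
$$\rho_i(x)\le\liminf a_m\le\limsup a_m\le P(x)\le\rho_i(x).$$
This proves (1) and (2). If $\rho_i(x)>0$, then some $S_m\ne\{0\}$. Hence
$$\rho_i(x)>0\ \Longrightarrow\ x\succeq_i0.\tag{6}$$

### Step 4. Positivity

Assume now that $\bar D$ and $Y$ are on $X$.

Suppose $x$ is $Y$-big, say $\sum c_l\bar A_l+\delta\mathbf 1_\infty\le_ix$ as in the definition. For large $m$ put $\bar N=\sum\frac{c_l}m\bar M_{\Gamma(m\bar A_l)}$. This divisor is nef, satisfies $\bar N\le\sum c_l\bar A_l$, and has the ample underlying divisor $\sum c_lA_l$. Thus $\bar N_0=\bar N+\delta\mathbf 1_\infty$ is nef and satisfies
$$\bar N_0\le_ix,\qquad\bar N_0\succeq_i0,\qquad\bar N_0^n>0,\qquad(\bar N_0|_Y)^d>0.$$
So $\rho_i(x)>0$ by (1).

Conversely, suppose $\rho_i(x)>0$. Fix an adelic Cartier divisor $\bar A$ on $X$ with $A$ ample and $H^0(mA)$ spanned by strictly small sections for $m\gg0$. By continuity and (6), $x-\varepsilon(\bar A+\mathbf 1_\infty)\succeq_i0$ for small $\varepsilon>0$. So
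$$x\ge_i\varepsilon\bar A+\sum c_l\widehat{(f_l)}+\varepsilon\mathbf 1_\infty$$
for some $f_l$ and some $c_l>0$. For a large integer $q$, the divisor
$$\varepsilon\bar A+\sum c_l\widehat{(f_l)}=\Big(\varepsilon-\sum\frac{c_l}q\Big)\bar A+\sum\frac{c_l}q\Big(\bar A+\widehat{(f_l^q)}\Big)$$
is w-ample. Hence $x$ is $Y$-big.

### Step 5. Comparison with Ikoma's definition

For $Y$-big $x$, Ikoma takes the supremum $I(x)$ of $(\bar M|_Y)^d$ over certain nef and $Y$-big divisors $\bar M$ on smooth modifications. His condition is that $x-\bar M+\bar B$ be $Y$-big for every $Y$-big $\bar B$.

For such $\bar M$ and $\bar B$, Step 4 gives $\bar M\preceq_ix+\varepsilon\bar B$ for all $\varepsilon>0$. By (1) and continuity, $I(x)\le\rho_i(x)$.

Conversely, let $\bar M\le_ix$ be nef. The divisor $(1-\varepsilon)\bar M+\varepsilon\bar N_0\le_ix$ is nef and big, and it has positive self-intersection on $Y$. By (1) and Step 4, it is $Y$-big on a smooth modification. So it occurs in Ikoma's supremum. Letting $\varepsilon\to0$ gives $I(x)\ge P(x)$. Theorem B is proved. ∎

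**Proof of Theorem A(4).** A concave function is differentiable at a point exactly when its partial derivatives in some basis exist there. The partial derivatives along $W'$ exist by Proposition 3.5. The one along $e_i$ exists when $t_i>0$, by Proposition 4.4.

If $t_i=0$, the left derivative along $e_i$ is $0$ and the right derivative is $-n\rho_i(x)$. By Proposition 5.2, they agree unless the centre of $\nu_i$ is a prime divisor $Y\subset X$. In that case $\nu_i$ is a multiple of $\operatorname{ord}_Y$, because $X$ is normal. By Theorem B, the two derivatives then differ exactly when $x$ is $Y$-big. ∎

## 7. Quasi-projective varieties

Let $\widehat{\mathcal D}$ be the space of sequences $\bar D=(\bar D_q)$ in $\mathcal D$ for which there are an effective $\bar B\in\mathcal D$ and numbers $\varepsilon_q\downarrow0$ with
$$\pm(\bar D_p-\bar D_q)\le\varepsilon_q\bar B\qquad(p\ge q).$$
Put $\bar D_q^\pm=\bar D_q\pm\varepsilon_q\bar B$ and $\nu_j(D)=\lim\nu_j(D_q)$. Call $\bar D$ effective if all $\bar D_q^+$ are effective. This does not depend on $\bar B$ or $(\varepsilon_q)$, and we have $\bar D_q^-\le\bar D\le\bar D_q^+$.

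The adelic divisors of [YZ] are represented by such sequences, with $\bar B$ a boundary divisor. We define pairs, the order relations, $\Gamma$ and $V$ as before, and prove Theorem C for all of $\widehat{\mathcal D}$. Nef and integrable divisors are still taken in $\mathcal D$.

**Proof of Theorem C.** The sets $\Gamma(x)$ and $\mathcal N(x)$ are the intersections over $q$ of the corresponding sets for $(\bar D_q^+;t)$. So $\mathcal N(x)$ is directed, and $\bar M_T\le x$ whenever $T\subset\Gamma(x)$. Equation (3) still holds: use the supremum of the norms, on the subgroup of the intersection of the lattices where it is finite.

The proofs of Propositions 3.4 and 3.5 now apply. Use $\bar D_1^+$ as an upper bound for $\bar D$, and squeeze a direction $\bar G\in\widehat{\mathcal D}$ between $\bar G_q^-$ and $\bar G_q^+$. Lemmas 4.1–4.3 are unchanged.

Lemma 3.2 remains true for $z=(\bar G;u)$ with $u_i>0$. Indeed, choose $q$ such that $\eta=\nu_i(G-G_q^-)\le u_i$. Then $z\ge_i(\bar G_q^-;u)-\eta e_i$, and the original lemma applies to the right side. The Lipschitz assertion of Proposition 4.4 uses only such $z$, so it holds.

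In Proposition 5.1, construct $\bar G'$ from $\bar G_q^-$ for large $q$. The rest of that proof is unchanged. This gives Theorem A(1)–(3) where all $t_j>0$.

For (1), Step 1 of Section 6 is unchanged and gives $P(x)\le\rho_i(x)$. For the converse, put
$$x_q=(\bar D_q^-;t)-\sum_j\nu_j(D-D_q^-)\,e_j.$$
Then $x-2\varepsilon_q\bar B\le x_q\le_ix$. So the concave functions $h\mapsto V(x_q+he_i)^{1/n}$ converge near $0$ to the differentiable function $h\mapsto V(x+he_i)^{1/n}$. Their derivatives at $0$ therefore converge. Since $t_i(x_q)>0$ for large $q$, Theorem B gives
$$\rho_i(x)=\lim\rho_i(x_q)=\lim P(x_q)\le P(x).\qquad∎$$

## 8. Sharpness

We use the standard toric construction. Let $X=\mathbb P^1_{\mathbb Q}$ with coordinate $\zeta$, let $D=[\infty]$, and let $\nu=\operatorname{ord}_0$. For a continuous concave function $\theta$ on $[0,1]$, put
$$g_p=\log\max(1,|\zeta|_p),\qquad g_\infty=\max_{0\le s\le1}\big(s\log|\zeta|+\theta(s)\big).$$
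By Legendre duality, $\zeta^j$ has supremum norm $e^{-m\theta(j/m)}$ as a section of $m\bar D$. By Cauchy's inequalities, the norm of $\sum a_j\zeta^j$ lies between $\max_j|a_j|e^{-m\theta(j/m)}$ and $m+1$ times this number. Counting integer polynomials gives
$$V(\bar D;t)=2\int_t^1\max(\theta(s),0)\,ds\qquad(0\le t\le1).$$

- For $\theta(s)=2s-1$, the volume is not twice differentiable at the big pair $t=\frac12$. So $C^{1,1}$ cannot be improved to $C^2$.
- For $\theta=1+\omega$, with $\omega$ any concave modulus of continuity, the derivative is $-2-2\omega(t)$. So no universal modulus of continuity is possible at the boundary $t=0$.
- For $\theta=1$, the volume is $2\max(1-t,0)$ for $t\ge0$. It is not differentiable at $t=1$, so bigness is necessary.
- For $\theta=1$ and $\nu_1=\nu_2=\nu$, the volume is $2(1-\max(t_1,t_2))$ on $(0,1)^2$. So the valuations must be non-proportional.
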